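\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\add}{add}
\newcommand{\Rf}{\mathrm{Ref}}
\newcommand{\CM}{\mathrm{CM}}
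\newcommand{\OCM}{\Omega\mathrm{CM}}
\newcommand{\Se}{\mathrm{S}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\x}{\mathbf x}
\newcommand{\ol}{\overline}
\newcommand{\calL}{\mathcal L}

\title{Reflexive modules over module-finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em 2020 Mathematics Subject Classification.} 13C14, 13H10, 16G30.}
\thanks{{\em Key words and phrases.} reflexive module, trace ideal, stable ideal, module-finite algebra}

\begin{document}

\begin{abstract}
Let $A$ be a module-finite algebra over a commutative Noetherian ring $R$. We determine when reflexivity over $A$ agrees with reflexivity over $R$, and when a depth condition alone makes an $A$-module reflexive over $R$. The ring $R$ is arbitrary, and $A$ need be neither commutative nor birational. This extends a theorem of N. Endo and S. Goto on endomorphism algebras of trace ideals in generically Gorenstein Cohen-Macaulay local rings of dimension one. We also treat $n$-torsionfree modules, and first syzygies of maximal Cohen-Macaulay modules in every dimension. Examples show that two natural stronger statements are false.
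\end{abstract}

\maketitle

\section{Introduction}

This paper studies how reflexivity over a module-finite algebra $A$ is related to reflexivity over its base ring $R$, an arbitrary commutative Noetherian ring.

All modules are finitely generated, and $A$ is not assumed to be commutative. A left $A$-module $M$ has two duals, $M^*=\Hom_R(M,R)$ and $M^\dagger=\Hom_A(M,A)$. We call $M$ {\it $R$-reflexive} if the canonical map $M\to M^{**}$ is bijective, and {\it $A$-reflexive} if $M\to M^{\dagger\dagger}$ is bijective. We compare three categories of $A$-modules:
\begin{itemize}
\item $\Rf(A)$, the $A$-reflexive modules;
\item $\Rf_R(A)$, the $R$-reflexive modules;
\item $\Se_R(A)$, the modules $M$ with $\depth_{R_\p}M_\p\ge\min\{2,\depth R_\p\}$ for all $\p\in\Spec R$.
\end{itemize}
One always has $\Rf_R(A)\subseteq\Se_R(A)$. If $R$ is a one-dimensional Cohen-Macaulay local ring, then $\Se_R(A)$ is the category $\CM(A)$ of $A$-modules that are maximal Cohen-Macaulay (MCM) over $R$. If in addition the total ring of fractions $\Q(R)$ is Gorenstein, then $\Rf(R)$ is the category $\OCM(R)$ of first syzygies of MCM modules.

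The comparison began with the ring $\m:\m$, where $(R,\m)$ is Cohen-Macaulay of dimension one. V. Barucci and R. Fr\"oberg \cite{BF} and S. Goto, N. Matsuoka, and T. T. Phuong \cite{GMP} characterized its Gorenstein property. T. Kobayashi \cite{K} separated their criterion into two equalities of module categories. N. Endo and S. Goto then replaced $\m$ by a regular reflexive trace ideal $I$. For $A=I:I$ and $\Q(R)$ Gorenstein, their main theorem \cite[Theorem 3.2]{EG} gives
\begin{equation}\label{chain}
\OCM(A)\subseteq\OCM(R,I)\subseteq\CM(A),
\end{equation}
where the middle term consists of the modules in $\OCM(R)$ whose trace ideal lies in $I$. The first inclusion is an equality if and only if $I$ is stable. Given a fractional canonical ideal $K$, the second is an equality if and only if $IK=I$.

Over the same rings, S. Dey \cite[Theorem 1.1]{Dey} characterized the first equality for birational module-finite extensions. H. Dao, S. Maitra, and P. Sridhar \cite[Theorem A]{DMS} characterized the second for commutative MCM algebras, when $R$ has a canonical ideal. In other dimensions, the results we know of give sufficient conditions for reflexivity, or $n$-torsionfreeness, to transfer. They concern symmetric algebras \cite[Section 2]{IR}, Frobenius extensions \cite{Z}, and more general finite homomorphisms \cite{Liu}; the last two papers allow noncommutative base rings. This leaves the following questions.

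\begin{ques}\label{q1}
For arbitrary $R$ and $A$, when does $\Rf(A)\subseteq\Rf_R(A)\subseteq\Se_R(A)$ hold, and when is each inclusion an equality?
\end{ques}

\begin{ques}\label{q2}
Does the theorem on \eqref{chain} persist in higher dimension? What is the middle category when neither inclusion is an equality?
\end{ques}

We describe the results along with the plan of the paper. They are all expressed through the bimodule $W=\Hom_R(A,R)$. Section \ref{sec2} contains a splitting property of $W$ and a map that compares the two biduals. In Section \ref{sec3} we prove Theorem \ref{main}, which answers Question \ref{q1} with no hypothesis on $R$ or $A$. In particular, two modules decide the first equality:
$$
\Rf(A)=\Rf_R(A)\iff\text{$A$ is $R$-reflexive and $W$ is $A$-reflexive}.
$$
The second equality is decided at the primes of depth at most one, by the injective dimension of $W$. Theorem \ref{tf} extends the first criterion to $n$-torsionfree modules.

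Sections \ref{sec4} and \ref{sec5} concern Question \ref{q2}. We show that the theorem on \eqref{chain} holds in every dimension once $I$ and $A$ lie in $\OCM(R)$. This is automatic in dimension one, where the Gorenstein hypothesis on $\Q(R)$ therefore disappears. We also describe the middle category for every such $I$, and show that it determines $I$ up to isomorphism. Section \ref{sec6} shows that the condition $I\in\OCM(R)$ cannot be omitted in dimension two, and that $\Rf(A)\subseteq\Rf_R(A)$ can fail for a reflexive trace ideal which is not regular.

\section{Preliminaries}\label{sec2}

Throughout, $R$ is a commutative Noetherian ring and $A$ is a module-finite $R$-algebra. The map $R\to A$ need not be injective. Modules over $A$ are left modules, and right modules are regarded as $A^\op$-modules. We put $W=A^*$, with $(awb)(c)=w(bca)$ for $a,b,c\in A$. There is a natural isomorphism
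$$
\Hom_A(M,W)\cong M^*,\qquad f\mapsto[\,m\mapsto f(m)(1)\,],
$$
and likewise for right modules. Thus each $R$-linear map $M\to R^n$ factors through an $A$-linear map $M\to W^n$. If $A$ is $R$-reflexive, then so is $W$. In that case the endomorphisms of the left module $W$ are the right multiplications by elements of $A$, and $\End_{A^\op}(W)=A$.

We use three standard facts about an $R$-module $N$. First, $N^*=0$ if and only if $N$ is torsion, that is, $N_\p=0$ for all $\p\in\Ass R$. Second, $N^*$ is the kernel of a map of free modules, so it lies in $\Se_R(R)$. Third, a module $N\in\Se_R(R)$ is reflexive if $N_\p$ is reflexive whenever $\depth R_\p\le1$ (\cite[Proposition 1.4.1]{BH}).

For the next two statements, $(R,\m)$ is local and $\x=x_1,\dots,x_d$ is an $R$-regular sequence, $d\ge0$. A bar denotes reduction modulo $\x$. We regard $\x$ as regular on the zero module.

\begin{lem}\label{mono}
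Let $f:M\to N$ be $R$-linear, with $\x$ regular on $N$. Then $\ol f$ is injective if and only if $f$ is injective and $\x$ is regular on $\Coker f$. In this case $\x$ is regular on $M$.
\end{lem}

\begin{proof}
By induction we may assume $d=1$. If $\ol f$ is injective, then $\Ker f\subseteq x_1M$. As $x_1$ is regular on $N$, this gives $\Ker f=x_1\Ker f$, so $\Ker f=0$. For injective $f$, the snake lemma identifies $\Ker\ol f$ with $0:_{\Coker f}x_1$.
\end{proof}

We call an $R$-module $M$ {\it $\x$-torsionless} if some $R$-linear map $M\to R^n$ is injective modulo $\x$. By Lemma \ref{mono}, $\x$ is regular on such a module, and every dual module is $\x$-torsionless when $d\le1$. If $R$ is Cohen-Macaulay of dimension $d$, the $\x$-torsionless modules are those in $\OCM(R)$.

If $\x$ is regular on $A$ and $W$, then, the $x_i$ being central, we have Rees's isomorphism
\begin{equation}\label{rees}
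\Ext_A^{i+d}(N,W)\cong\Ext^i_{\ol A}(N,\ol W)\qquad(i\ge0)
\end{equation}
for every $\ol A$-module $N$. Assertion (2) below takes the place of the splitting argument in the proof of \cite[Theorem 3.2 (3)]{EG}, which relies on a canonical module.

\begin{prop}\label{key}
Suppose that $A$ is $R$-reflexive, that $A$ and $W$ are $\x$-torsionless, and that $\ol A$ has finite length.
\begin{enumerate}[$(1)$]
\item Every simple left or right $A$-module embeds in $\ol W$.
\item Let $u:W\to M$ be $A$-linear with $\ol u$ injective. If $M$ is $\x$-torsionless, then $u$ is a split monomorphism.
\item If $\Ext_A^{d+1}(S,W)=0$ for all simple $A$-modules $S$, then $\id_AW\le d$.
\item If $\id_AW\le d$, then every $A$-module on which $\x$ is regular is $\x$-torsionless and $R$-reflexive.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $A^*=W$ and $W^*=A$, and both modules are $\x$-torsionless. Hence the evaluation pairing $\ol W\times\ol A\to\ol R$ is nondegenerate on both sides. Let $J$ be the radical of the Artinian ring $\ol A$, and let $e\in\ol A$ be a primitive idempotent. Some element of $\ol W$ does not vanish at $e$, so $e\ol We\ne0$. As $eJe$ is nilpotent, there is a nonzero $w\in e\ol We$ with $w\cdot eJe=0$. For $j\in J$ we get
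$$
w(j)=w(eje)=(w\cdot eje)(1)=0.
$$
Since $J$ is a two-sided ideal, nondegeneracy gives $Jw=wJ=0$. Therefore $\ol Aw\cong\ol Ae/Je$ and $w\ol A\cong e\ol A/eJ$. Every simple module has one of these forms.

(2) Factor a map $M\to R^n$ that is injective modulo $\x$ through an $A$-linear map $v:M\to W^n$. Then $vu$ is injective modulo $\x$, and $vu(w)=(wa_1,\dots,wa_n)$ for some $a_i\in A$. Thus $\Hom_{A^\op}(A/\sum a_iA,\ol W)=0$. By (1), we can write $1=\sum a_ib_i$. The map $(w_i)\mapsto\sum w_ib_i$ is a left inverse of $vu$.

(3) By \eqref{rees}, $\ol W$ is injective over the Artinian ring $\ol A$. By \eqref{rees} again, $\Ext^i_A(N,W)=0$ for $i>d$ when $N$ is simple, hence when $N$ has finite length. If $y\in\m$ is regular on $N$, then Nakayama's lemma gives
\begin{equation}\label{nak}
\Ext_A^{i+1}(N/yN,W)=0\ \Longrightarrow\ \Ext^i_A(N,W)=0.
\end{equation}
Passing to $N/H^0_\m(N)$ and using induction on $\dim_RN$, we obtain the vanishing for all $N$.

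(4) Let $\x$ be regular on $M$. We have $\Ext^i_A(\ol M,W)=0$ for $i>d$, and $d$ applications of \eqref{nak} give $\Ext_A^i(M,W)=0$ for $i>0$. It follows that $\Hom_A(M,W)\to\Hom_A(M,\ol W)$ is surjective. By \eqref{rees} and (1), $\ol W$ is an injective cogenerator over $\ol A$. So $\ol M$ embeds in some $\ol W{}^n$, and by Lemma \ref{mono} the embedding lifts to an exact sequence
$$
0\to M\to W^n\to X\to0
$$
with $\x$ regular on $X$. In particular, $M$ is $\x$-torsionless. The same argument applies to $X$, so $X\to X^{**}$ is injective and $\Ext^1_A(X,W)=0$. By the latter, the $R$-dual of the sequence is exact. Hence $0\to M^{**}\to W^n\to X^{**}$ is exact, and $M=M^{**}$.
\end{proof}

Let $R$ be arbitrary again, and suppose that $A$ is $R$-reflexive. For an $A$-module $M$, consider the homomorphism of right $A$-modules
$$
\mu_M:M^\dagger\otimes_AW\to\Hom_A(M,W)=M^*,\qquad f\otimes w\mapsto[\,m\mapsto f(m)w\,].
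$$
As is classical (see \cite{AB}), its cokernel is $\sHom_A(M,W)$, the module of homomorphisms modulo those that factor through a projective module. Applying $\Hom_{A^\op}(-,W)$, we obtain
$$
\theta_M:M^{**}\to\Hom_{A^\op}(M^\dagger\otimes_AW,W)=M^{\dagger\dagger}.
$$
Let $T$ be the two-sided ideal of those $a\in A$ for which right multiplication by $a$ on $W$ factors through a projective left module. We put
$$
g=\inf\{i\mid\Ext^i_{A^\op}(A/T,W)\ne0\}.
$$
For $n\ge2$, a module $M$ is {\it $n$-torsionfree} over $A$ if it is $A$-reflexive and $\Ext^i_{A^\op}(M^\dagger,A)=0$ for $1\le i\le n-2$. Thus $2$-torsionfree means reflexive.

\begin{prop}\label{compare}
Suppose that $A$ is $R$-reflexive.
\begin{enumerate}[$(1)$]
\item The composite $M\to M^{**}\xrightarrow{\theta_M}M^{\dagger\dagger}$ is the canonical map, and $\Ker\theta_M\cong\sHom_A(M,W)^*$.
\item Let $n\ge2$, and assume $\Ext^i_R(A\oplus W,R)=0$ for $1\le i\le n-2$. Then $W$ is $n$-torsionfree over $A$ if and only if $g\ge n$. In this case, for every $A$-module $M$, the map $\theta_M$ is bijective and $\Ext_R^i(M^*,R)\cong\Ext^i_{A^\op}(M^\dagger,A)$ for $i\le n-2$.
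\end{enumerate}
\end{prop}

\begin{proof}
(1) The image of $m\in M$ in $M^{**}=\Hom_{A^\op}(\Hom_A(M,W),W)$ is evaluation at $m$. Its composite with $\mu_M$ is $f\otimes w\mapsto f(m)w$, which corresponds to $f\mapsto f(m)$ in $M^{\dagger\dagger}$. The kernel of $\theta_M$ is $(\Coker\mu_M)^*$ by left exactness.

(2) Write $E^i(-)=\Ext^i_{A^\op}(-,W)$, for complexes as well as modules. Since $\Ext_R^i(A,R)=0$ for $1\le i\le n-2$, the change of rings spectral sequence gives
$$
E^i(N)\cong\Ext_R^i(N,R)\qquad(i\le n-2)
$$
for every right $A$-module $N$. In particular, $E^i(W)=0$ for $1\le i\le n-2$.

Let $F$ be a resolution of $M^\dagger$ by finite free right modules, and put $X=F\otimes_AW$. The terms of $X$ are direct sums of copies of $W$, and $\Hom_{A^\op}(X,W)=\Hom_{A^\op}(F,A)$. Hence
$$
E^i(X)\cong\Ext^i_{A^\op}(M^\dagger,A)\qquad(i\le n-2).
$$
Let $Z$ be the cone of the morphism $X\to M^*$ induced by $\mu_M$. We have an exact sequence
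\begin{equation}\label{les}
0\to E^0(Z)\to M^{**}\xrightarrow{\theta_M}M^{\dagger\dagger}\to E^1(Z)\to E^1(M^*)\to E^1(X)\to E^2(Z)\to\cdots.
\end{equation}
The homology modules of $Z$ are $H_0(Z)=\Coker\mu_M$, $H_1(Z)=\Ker\mu_M$, and $H_{j+1}(Z)=\Tor_j^A(M^\dagger,W)$ for $j>0$. Each is the value at $W$ of an additive functor that vanishes on projective left modules. So each is killed by $T$.

Every right $A/T$-module $N$ is a quotient of a free $A/T$-module, and induction on $i$ shows $E^i(N)=0$ for $i<g$. The spectral sequence $E^p(H_q(Z))\Rightarrow E^{p+q}(Z)$ therefore gives
$$
E^i(Z)=0\ \ (i<g),\qquad E^g(Z)\cong E^g(H_0(Z))\ \text{ if } g<\infty.
$$
If $g\ge n$, the last assertion of (2) now follows from \eqref{les}.

Finally, take $M=W$. Then $M^*=A$ and $H_0(Z)=A/T$, so $g=\inf\{i\mid E^i(Z)\ne0\}$. As $E^i(A)=0$ for $i>0$, the sequence \eqref{les} shows that $g\ge n$ if and only if $\theta_W$ is bijective and $E^i(X)=0$ for $1\le i\le n-2$. Since $W$ is $R$-reflexive, this says by (1) that $W$ is $n$-torsionfree over $A$.
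\end{proof}

\section{Main results}\label{sec3}

\begin{setting}
Let $R$ be any commutative Noetherian ring and $A$ any module-finite $R$-algebra, and put $W=\Hom_R(A,R)$. The modules in $\Se_R(A)$ are torsionfree over $R$. Hence factoring out the $R$-torsion ideal of $A$ changes none of $W$, $\Rf_R(A)$, and $\Se_R(A)$. The assumption in (3) below is therefore only a normalization.
\end{setting}

\begin{thm}\label{main}
The following statements hold.
\begin{enumerate}[$(1)$]
\item One has $\Rf(A)\subseteq\Rf_R(A)$ if and only if $A$ is $R$-reflexive and $\sHom_A(M,W)$ is a torsion $R$-module for all $M\in\Rf(A)$. The last condition is automatic if $R\subseteq A\subseteq\Q(R)$, or if $\Q(R)$ is Gorenstein.
\item One has $\Rf(A)=\Rf_R(A)$ if and only if $A$ is $R$-reflexive and $W$ is $A$-reflexive. When $A$ is $R$-reflexive, the condition on $W$ has the following local forms.
\begin{enumerate}[$(a)$]
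\item For commutative $A$, it means that $W_P\cong A_P$ for all $P\in\Spec A$ with $\depth_{A_P}W_P\le1$.
\item For $R$ satisfying $(S_2)$, it means that $W_\p$ is $A_\p$-projective for all $\p\in\Spec R$ of height at most one.
\end{enumerate}
\item Let $A$ be torsionfree over $R$. Then $\Rf_R(A)=\Se_R(A)$ if and only if, for every $\p\in\Spec R$ with $\depth R_\p\le1$, the module $A_\p$ is $R_\p$-reflexive and
$$
\id_{A_\p}W_\p\le\depth R_\p.
$$
In this case $\dim_{R_\p}A_\p\le\depth R_\p$ for all such $\p$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) As $A\in\Rf(A)$, we may assume that $A$ is $R$-reflexive. For $M\in\Rf(A)$, Proposition \ref{compare} (1) shows that $M\to M^{**}$ is a split monomorphism with cokernel $\sHom_A(M,W)^*$. This proves the equivalence.

Let $\p\in\Ass R$. If $R\subseteq A\subseteq\Q(R)$, then $W_\p\cong R_\p=A_\p$ is projective. If $R_\p$ is Gorenstein, then $W_\p$ is injective, while $M_\p$ embeds in a free $A_\p$-module. In both cases $\sHom_A(M,W)_\p=0$.

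(2) If the categories are equal, then $A$ is $R$-reflexive. So is $W$, which is therefore $A$-reflexive. Conversely, under these two conditions every $\theta_M$ is bijective, by Proposition \ref{compare} (2) with $n=2$. The categories are then equal by Proposition \ref{compare} (1).

Now let $A$ be $R$-reflexive, so that $W$ is $A$-reflexive if and only if $g\ge2$. If $A$ is commutative, then $P\supseteq T$ if and only if $W_P$ is not free. As $\End_A(W)=A$, a free $W_P$ has rank one. By \cite[Proposition 1.2.10]{BH},
\begin{equation}\label{gcomm}
g=\inf\{\depth_{A_P}W_P\mid P\in\Spec A,\ W_P\not\cong A_P\},
\end{equation}
which gives (a).

Suppose that $R$ satisfies $(S_2)$. If $W$ is projective in codimension one, then the annihilator of $A/T$ in $R$ is the unit ideal or contains an $R$-regular sequence of length two. Such a sequence is also regular on the dual module $W$, so $g\ge2$. Conversely, let $W$ be $A$-reflexive. After localizing, we may assume that $R$ is Cohen-Macaulay local of dimension at most one, with a system of parameters $\x$. There is an exact sequence $0\to W\to A^r\to A^s$. Its first map is injective modulo $\x$ by Lemma \ref{mono}, and splits by Proposition \ref{key} (2). This proves (b).

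(3) Assume the local conditions. Fix $\p$ with $\depth R_\p\le1$, localize at $\p$, and take a maximal $R$-regular sequence $\x$. The dual modules $A$ and $W$ are $\x$-torsionless, and $\ol W$ is injective over $\ol A$ by \eqref{rees}. Some element $y$ of the maximal ideal $\m$ is regular on $N=\ol A/H^0_\m(\ol A)$. Then $y$ acts surjectively on $\Hom_A(N,\ol W)$, which must vanish. So $\ol W$ embeds in $\Hom_A(H^0_\m(\ol A),\ol W)$ and has finite length. As $A=W^*$, the module $\ol A$ has finite length too, which is the last assertion of (3). Since $\x$ is regular on the localization of any $M\in\Se_R(A)$, Proposition \ref{key} (4) shows that $M_\p$ is reflexive. This holds for all such $\p$, so $M$ is $R$-reflexive.

Conversely, assume $\Rf_R(A)=\Se_R(A)$. Let $\calL_\p$ be the class of direct summands of the $A_\p$-modules $M_\p$ with $M\in\Se_R(A)$. Its members are $R_\p$-reflexive, and it contains $(Y^*)_\p$ for each right $A$-module $Y$. It is also closed under extensions. Indeed, after adding direct summands to the end terms, an extension has class $\xi/s\in\Ext^1_A(M,M')_\p$ with $M,M'\in\Se_R(A)$. Its middle term is isomorphic to the localization of the middle term of $\xi$, and $\Se_R(A)$ is closed under extensions. We proceed in three steps.

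{\it Step 1. If $\depth R_\p=0$, then $A_\p$ has finite length and $\calL_\p$ contains all $A_\p$-modules.}
Choose a right $A$-module $Y$ such that $Y_\p$ is the quotient of $A_\p$ by its radical. As $R_\p$ has a nonzero socle, each simple $A_\p$-module is a direct summand of $(Y^*)_\p$. Hence $\calL_\p$ contains all modules of finite length. In particular, each $A_\p/\p^nA_\p$ embeds in a free $R_\p$-module. So these modules are killed by one power of $\p$, namely any power that kills $H^0_\p(R_\p)$. By Krull's intersection theorem, $A_\p$ has finite length.

It follows that the kernel and cokernel of $A\to A^{**}$ are torsion. Thus $A\subseteq A^{**}$, and $A^{**}/A$ is killed by a non-zerodivisor $c\in R$.

{\it Step 2. If $\depth R_\p=1$ and $x\in\p R_\p$ is regular, then $A_\p/xA_\p$ has finite length, and $\calL_\p$ contains all left ideals of finite colength in $A_\p$.}
Put $N=(A^{**})_\p$. Let $L\subseteq N$ be an $A_\p$-submodule of finite colength, and let $M$ be its inverse image in $A^{**}$. Then $M_\p=L$ and $\Ass_R(A^{**}/M)\subseteq\{\p\}$. For $\q\ne\p$, the depth lemma gives $\depth M_\q\ge\min\{2,\depth R_\q\}$. Also $\depth L\ge1$. Hence $M\in\Se_R(A)$ and $L\in\calL_\p$.

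Take $L=xN+\p^nN$, and let $\varphi_1,\dots,\varphi_r$ generate $\Hom_{R_\p}(L,R_\p)$. The map
$$
N\to(R_\p/xR_\p)^r,\qquad a\mapsto(\varphi_i(xa))_i
$$
kills $L$. If it kills $a$, then $\varphi\mapsto x^{-1}\varphi(xa)$ is an element $l$ of the bidual of $L$, which is $L$ itself. Then $xl=xa$, so $a\in L$. Thus $N/L$ embeds in a free $R_\p/xR_\p$-module for every $n$. As in Step 1, $N/xN$ has finite length.

This holds for every regular $x\in\p R_\p$. As $cN\subseteq A_\p$, we conclude that $A_\p$ has finite colength in $N$. So $A_\p$ and its left ideals of finite colength belong to $\calL_\p$. In particular $A_\p$ is reflexive, and $A_\p=N$.

{\it Step 3.} Let $t=\depth R_\p\le1$. By the first two steps, $A_\p$ is reflexive, and Proposition \ref{key} applies to a maximal $R_\p$-regular sequence $\x$. Consider an exact sequence $0\to W_\p\to U\to L\to0$ with $L\in\calL_\p$. Then $U\in\calL_\p$, so $U$ and $L$ are $\x$-torsionless. The sequence splits by Lemma \ref{mono} and Proposition \ref{key} (2). Hence $\Ext^1_{A_\p}(L,W_\p)=0$. For a simple module $S=A_\p/\mathfrak n$, take $L=S$ if $t=0$ and $L=\mathfrak n$ if $t=1$. We get $\Ext^{t+1}_{A_\p}(S,W_\p)=0$, so $\id_{A_\p}W_\p\le t$ by Proposition \ref{key} (3).
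\end{proof}

Assertion (2) is the case $n=2$ of the next result, where the assumption is empty.

\begin{thm}\label{tf}
Let $n\ge2$, and assume $\Ext^i_R(A,R)=0$ for $1\le i\le n-2$. The following are equivalent.
\begin{enumerate}[$(1)$]
\item An $A$-module is $n$-torsionfree over $A$ if and only if it is $n$-torsionfree over $R$.
\item $A$ is $n$-torsionfree over $R$, and $W$ is $n$-torsionfree over $A$.
\end{enumerate}
For commutative $A$, they are also equivalent to the following.
\begin{enumerate}[$(1)$]
\item[$(3)$] $A$ is $n$-torsionfree over $R$, and $W_P\cong A_P$ whenever $\depth_{A_P}W_P<n$.
\end{enumerate}
\end{thm}

\begin{proof}
Each condition makes $A$ an $n$-torsionfree $R$-module, so Proposition \ref{compare} (2) applies. Moreover $W$ is $n$-torsionfree over $R$, since $W^*=A$. Thus (1) implies (2). The converse follows from Proposition \ref{compare}, and the equivalence with (3) from the same proposition and \eqref{gcomm}.
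\end{proof}

\section{What is the middle category?}\label{sec4}

The category $\OCM(R)$ need not equal $\Rf(R)$ if $\dim R\ge2$, or if $\Q(R)$ is not Gorenstein. It thus calls for a theorem of its own.

\begin{setting}
Let $R$ be a Cohen-Macaulay local ring of dimension $d$. For $C\in\CM(A)$, let $\Omega_C\CM(A)$ consist of the $A$-modules $M$ that admit an exact sequence
$$
0\to M\to C^n\to X\to0
$$
of $A$-modules with $X\in\CM(A)$. For $A$ MCM, we have $\OCM(A)=\Omega_A\CM(A)$. Let $\OCM_R(A)$ consist of the $A$-modules that lie in $\OCM(R)$ as $R$-modules. We write $\add C$ for the direct summands of finite direct sums of copies of $C$.
\end{setting}

\begin{thm}\label{ocm}
Suppose that $A$ is $R$-reflexive. If $d\ge2$, suppose also that $A$ and $W$ lie in $\OCM(R)$.
\begin{enumerate}[$(1)$]
\item One has $\OCM(A)\subseteq\OCM_R(A)=\Omega_W\CM(A)\subseteq\CM(A)$.
\item For $C\in\CM(A)$, one has $\OCM_R(A)=\Omega_C\CM(A)$ if and only if $C\in\OCM(R)$ and $W\in\add C$.
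\item One has $\OCM(A)=\OCM_R(A)$ if and only if $W$ is a projective $A$-module.
\item One has $\OCM_R(A)=\CM(A)$ if and only if $\id_AW\le d$. For commutative $A$, this holds as soon as $\OCM_R(A)$ is closed under extensions of $A$-modules.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a system of parameters $\x$. The modules $A$ and $W$ are $\x$-torsionless, automatically so if $d\le1$. Hence Proposition \ref{key} applies. By Lemma \ref{mono}, $M\in\Omega_C\CM(A)$ if and only if some $A$-linear map $M\to C^n$ is injective modulo $\x$.

(1) Composing such maps shows that $\Omega_C\CM(A)\subseteq\OCM_R(A)$ whenever $C\in\OCM(R)$. This applies to $C=A$ and $C=W$. Since every $R$-linear map $M\to R^n$ factors through $W^n$, we also have $\OCM_R(A)\subseteq\Omega_W\CM(A)$. The last inclusion is part of Lemma \ref{mono}.

(2) If $C\in\OCM(R)$ and $W\in\add C$, then $\Omega_W\CM(A)\subseteq\Omega_C\CM(A)\subseteq\OCM_R(A)$, and (1) gives equality. Conversely, equality gives $C\in\OCM(R)$, together with a map $W\to C^n$ that is injective modulo $\x$. This map splits by Proposition \ref{key} (2).

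(3) Take $C=A$ in (2).

(4) If $\id_AW\le d$, the equality follows from Proposition \ref{key} (4). Suppose that $\OCM_R(A)$ is closed under extensions. By Proposition \ref{key} (2), $\Ext^1_A(M,W)=0$ for all $M\in\OCM_R(A)$. If $\OCM_R(A)=\CM(A)$, this applies to all $d$-th syzygies over $A$, so $\id_AW\le d$. In general it applies to all $(d+1)$-st syzygies by (1), so $\id_AW$ is finite. For commutative $A$, Bass's formula \cite[Theorem 3.1.17]{BH} then gives $\id_AW\le d$.
\end{proof}

\section{Endomorphism algebras of trace ideals}\label{sec5}

In this section $I$ is a reflexive trace ideal of $R$ which is {\it regular}, that is, contains a non-zerodivisor. We put $A=I:I$, with colons taken in $\Q(R)$. Then $A=R:I$ is $R$-reflexive and $W\cong R:A=I$. The ideal $I$ is {\it stable} if $I^2=aI$ for some $a\in I$, or equivalently $I\cong A$. Let $\Rf(R,I)$ and $\OCM(R,I)$ consist of the modules $M$ in $\Rf(R)$ and $\OCM(R)$, respectively, with $\tr_R(M)\subseteq I$.

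For reflexive modules, the next lemma is \cite[Theorem 2.9]{DMS}; see also \cite[Proposition 2.4]{EG}.

\begin{lem}\label{trace}
One has $\Rf(R,I)=\Rf_R(A)$. If $R$ is a Cohen-Macaulay local ring, then $\OCM(R,I)=\OCM_R(A)$.
\end{lem}

\begin{proof}
An $A$-module is a quotient of some $A^n$, so its trace lies in $\tr_R(A)=I$. Conversely, in both cases $M\subseteq R^n$ with $R^n/M$ torsionfree. If $\tr_R(M)\subseteq I$, then $M\subseteq I^{\oplus n}$. Hence $AM\subseteq R^n\cap\Q(R)M=M$.
\end{proof}

By a {\it canonical ideal} of a Cohen-Macaulay local ring we mean a regular fractional ideal isomorphic to the canonical module.

\begin{cor}\label{corocm}
Let $R$ be a Cohen-Macaulay local ring of dimension $d$. If $d\ge2$, assume $I,A\in\OCM(R)$.
\begin{enumerate}[$(1)$]
\item One has $\OCM(A)\subseteq\OCM(R,I)=\Omega_I\CM(A)\subseteq\CM(A)$.
\item Let $C\in\CM(A)$ be a regular fractional ideal of $A$. Then $\OCM(R,I)=\Omega_C\CM(A)$ if and only if $C\cong I$. In particular, $\OCM(A)=\OCM(R,I)$ if and only if $I$ is stable.
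\item If $R$ has a canonical ideal $K$, then $\OCM(R,I)=\CM(A)$ if and only if $KA\cong A$. If $d\le1$, this equality of categories forces $R$ to have a canonical ideal.
\end{enumerate}
\end{cor}

\begin{proof}
We use Theorem \ref{ocm} and Lemma \ref{trace}, which give (1) at once.

(2) It remains to see that $I\in\add C$ implies $C\cong I$. If $I\in\add C$, then $(I:C)(C:I)=A$. Since $A$ is semi-local, $C:I=uA$ and $I:C=u^{-1}A$ for a unit $u$ of $\Q(R)$. Hence $C=uI$.

(3) The functor $(-)^\vee=\Hom_R(-,K)$ is an exact duality on $\CM(R)$ and on $\CM(A)$. So an MCM module $M$ lies in $\OCM(R)$ if and only if $M^\vee$ is a quotient of some $K^{\oplus n}$ (cf. \cite[Proposition 3.2]{KT}). The equality thus says that each module in $\CM(A)$ is such a quotient, or equivalently that $A$ is one. This means $(A:K)K=A$, that is, $KA$ is invertible over the semi-local ring $A$.

Let $d\le1$, and suppose the equality holds. By Theorem \ref{ocm} (4), the completion $\widehat I$ has finite injective dimension over $\widehat A$. The modules $\widehat I$, $\widehat R$, and $\widehat A$ coincide at each minimal prime of $\widehat R$. Hence $\Q(\widehat R)$ is Gorenstein. For $d=0$ we may take $K=R$. For $d=1$, the Gorenstein property of $\Q(\widehat R)$ is equivalent to the existence of a canonical ideal (\cite[Satz 6.21]{HK}).
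\end{proof}

\begin{rem}
Suppose that $1\in K$ and that the elements of $K$ are integral over $R$. If $KA=uA$, then $u^{-1}\in A$ and $u$ is integral, so $u\in A$. Thus $KA\cong A$ if and only if $K\subseteq A$, that is, $IK=I$. This is the form of the criterion in \cite[Theorem 3.2 (3)]{EG}.
\end{rem}

\begin{cor}\label{corref}
Let $R$ be any commutative Noetherian ring.
\begin{enumerate}[$(1)$]
\item One has $\Rf(A)\subseteq\Rf(R,I)\subseteq\Se_R(A)$.
\item One has $\Rf(A)=\Rf(R,I)$ if and only if $A:(A:I)=I$. If $R$ satisfies $(S_2)$, this holds if and only if $I_\p$ is stable for every prime $\p$ of height one.
\item One has $\Rf(R,I)=\Se_R(A)$ if and only if $R$ satisfies $(S_2)$ and, for every prime $\p$ of height at most one, $R_\p$ has a canonical ideal $K$ with $KA_\p\cong A_\p$.
\end{enumerate}
\end{cor}

\begin{proof}
Assertions (1) and (2) follow from Theorem \ref{main} and Lemma \ref{trace}, since a regular projective ideal of a semi-local ring is principal. As $R\subseteq A$, the last assertion of Theorem \ref{main} (3) shows that the equality in (3) forces $(S_2)$. Under $(S_2)$, the criterion of Theorem \ref{main} (3) reads $\id_{A_\p}I_\p\le\dim R_\p$ for $\dim R_\p\le1$. Now apply Theorem \ref{ocm} (4) and Corollary \ref{corocm} (3) to $R_\p$.
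\end{proof}

\section{Sharpness of the hypotheses}\label{sec6}

We first show that the condition $I\in\OCM(R)$ cannot be omitted from Corollary \ref{corocm} (2), even when $I$ is MCM and $A\in\OCM(R)$.

\begin{ex}\label{quintic}
For $i\in\mathbb Z/5\mathbb Z$, let $M_i\subseteq\mathbb C[[x,y]]$ consist of the series whose terms have degree congruent to $i$ modulo $5$. Put
$$
A=M_0,\qquad R=\mathbb C[[x^5,x^3y^2,x^2y^3,y^5]],\qquad I=R:A.
$$
Then $R$ is Cohen-Macaulay of dimension two, $I$ is a regular reflexive trace ideal with $I:I=A$, and $I$ is MCM. One has $\OCM(A)=\OCM(R,I)$, but $I$ is not stable.
\end{ex}

\begin{proof}
The monomials of $R$ are the monomials $x^ay^b\in A$ with $a\ne1$ and $b\ne1$. So $R$ is free over $\mathbb C[[x^5,y^5]]$ with basis
\begin{equation}\label{basis}
1,\quad x^3y^2,\quad x^2y^3,\quad x^6y^4,\quad x^4y^6.
\end{equation}
The conductor is $I=x^2y^2M_1=\tr_R(A)$. Since $A$ is the normalization of $R$, we have $R:I=I:I=A$, so $I$ is reflexive. It is not stable, because $M_1$ needs two generators over $A$.

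By Herzog's theorem (\cite[Theorem 6.3]{LW}), every MCM $A$-module is a direct sum of copies of the $M_i$. Take $\x=x^5,y^5$. Then $\ol{M_i}$ has a basis of the monomials $x^ay^b$ with $0\le a,b\le4$ and $a+b\equiv i$. Moreover $M_i^*=\Hom_A(M_i,I)=x^2y^2M_{1-i}$ is generated by monomials. Hence $M_i$ is $\x$-torsionless over $R$ if and only if each basis monomial of $\ol{M_i}$ is sent into the list \eqref{basis} by some monomial of $x^2y^2M_{1-i}$. This happens if and only if each basis monomial divides $x^4y^2$ or $x^2y^4$.

The condition holds for $i=0,4$. It fails for $i=1,2,3$, because of $x^3y^3$, $x^4y^3$, and $x^4y^4$. Thus $\OCM(R,I)=\add(A\oplus M_4)$. In particular $A\in\OCM(R)$, so $\OCM(A)\subseteq\OCM(R,I)$. The Koszul relation of $x,y$ gives an exact sequence $0\to M_4\to A^2\to M_1\to0$, which proves the reverse inclusion.
\end{proof}

Next, the torsion condition in Theorem \ref{main} (1) is not redundant, even for commutative Artinian rings. The same example shows that Corollary \ref{corref} (1) needs $I$ to be regular.

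\begin{ex}\label{artin}
There exist an Artinian local ring $R$ and a reflexive trace ideal $I$ such that $A=\End_R(I)$ is commutative and $R$-reflexive, but $\Rf(A)\not\subseteq\Rf_R(A)$.
\end{ex}

\begin{proof}
Let
$$
A=\mathbb C[x_1,\dots,x_5]/(x_ix_j\ (i\ne j),\ x_1^2+\dots+x_5^2),
$$
a graded ring with Hilbert function $1,5,4$. For $z=x_1+\dots+x_5$ we have $z^2=0$ and $\dim_{\mathbb C}zA=5$. So $0:_Az=zA$, and $M=A/zA$ is $A$-reflexive with $M^\dagger=zA$.

Let $\zeta$ be a primitive fifth root of unity. Put $V=V_0\oplus V_1\oplus V_2$, where $V_0=V_2=\mathbb C^2$ and $V_1$ has a basis $e_1,\dots,e_5$. Define linear forms $u_i(s_0,s_1)=s_0+\zeta^is_1$ on $V_0$, and vectors $v_i=(\zeta^i,\zeta^{3i})\in V_2$. Set
$$
x_is=u_i(s)e_i\ \ (s\in V_0),\qquad x_ie_j=\delta_{ij}v_i,\qquad x_iV_2=0.
$$
Then $x_ix_j$ acts as zero for $i\ne j$, and $x_i^2:V_0\to V_2$ has the matrix
$\left(\begin{smallmatrix}\zeta^i&\zeta^{2i}\\ \zeta^{3i}&\zeta^{4i}\end{smallmatrix}\right)$.
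These five matrices have sum zero and span $\Hom_{\mathbb C}(V_0,V_2)$. Hence $V$ is a faithful graded $A$-module generated by $V_0$.

We claim that $\End_A(V)=A$. An endomorphism is determined by its restriction to $V_0$, so it suffices to consider homogeneous ones of degrees $0$, $1$, and $2$. One of degree $0$ preserves the five distinct lines $\Ker u_i=0:_{V_0}x_i$, so it is a scalar. Write one of degree $1$ as $s\mapsto\sum\alpha_i(s)e_i$ on $V_0$. It commutes with $x_i$, so $\alpha_i$ vanishes on $\Ker u_i$. Thus $\alpha_i=c_iu_i$, and the map is multiplication by $\sum c_ix_i$. Those of degree $2$ come from $A_2\cong\Hom_{\mathbb C}(V_0,V_2)$. This proves the claim.

Let $R=A\ltimes V$ be the idealization, and let $I=0\ltimes V$, so that $A=R/I$. Since $V$ is faithful, $W=0:_RI=I\cong V$. By the claim, $A=\End_R(I)$ is $R$-reflexive. Hence $I=\tr_R(A)\cong A^*$ is a reflexive trace ideal. Finally,
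$$
\sHom_A(M,W)\cong(0:_Vz)/zV,
$$
which is nonzero because $\dim_{\mathbb C}V=9$ is odd. By Proposition \ref{compare} (1), $M$ is not $R$-reflexive.
\end{proof}

The height one test in Corollary \ref{corref} (2) does require $(S_2)$.

\begin{ex}
Let $k$ be a field, $R=k[[x,y,z,w]]/((x,y)\cap(z,w))$, and $I=\m$. Then $A=k[[x,y]]\times k[[z,w]]$ and $I=R:A$. We have $I_\p=R_\p$ for each prime $\p$ of height one. However $A:(A:I)=A\ne I$, so $\Rf(A)\ne\Rf(R,I)$.
\end{ex}

\begin{rem}
Theorem \ref{main} covers all pairs $(R,A)$, whereas Theorem \ref{ocm} has an additional hypothesis for $d\ge2$. Its first half, $A\in\OCM(R)$, is necessary for the inclusion $\OCM(A)\subseteq\OCM_R(A)$. When $W\notin\OCM(R)$, Example \ref{quintic} shows that projectivity of $W$ no longer characterizes equality. We do not know a criterion in that case.
\end{rem}

\end{document}
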